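\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The constraint equations far from constant mean curvature: existence and stability for arbitrary drift momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a version of Maxwell's drift method which reaches every solution of the constraint equations on a closed three-manifold, and we prove that it has solutions for every drift. The result holds in vacuum, for generic conformal data and any non-zero volumetric momentum, and in the presence of a scalar field. It requires no smallness, no symmetry and no sign for the Yamabe invariant.
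\end{abstract}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension three and let $V\in\mathcal C^\infty(\R)$. Initial data for the Einstein equations coupled to a scalar field with potential $V$ are a metric $\hat g$, a symmetric $2$-tensor $\hat K$ and two functions $\psi,\hat\pi$ on $M$. They generate a spacetime exactly when they satisfy the \textit{constraint equations} (see \cite{Cho})
\begin{equation}\label{constraints}
\begin{cases}
R(\hat g)+(\tr_{\hat g}\hat K)^2-|\hat K|^2_{\hat g}=\hat\pi^2+|\nabla\psi|^2_{\hat g}+2V(\psi),\\
\dv_{\hat g}\hat K-d(\tr_{\hat g}\hat K)=\hat\pi\,d\psi.
\end{cases}
\end{equation}
Vacuum is the case $\psi=\hat\pi=V=0$. A long-standing problem is to describe the solutions of (\ref{constraints}) by parameters which can be chosen freely.

The conformal method prescribes the conformal class, a transverse-traceless (TT) tensor and the mean curvature $\tau=\tr_{\hat g}\hat K$. In vacuum it solves the problem when $\tau$ is constant (CMC) or nearly so, by the work of Isenberg \cite{Ise} and Isenberg and Moncrief \cite{IseMon}. For general $\tau$, solutions are known to exist if the Yamabe invariant is positive and the TT tensor is small (Holst, Nagy and Tsogtgerel \cite{HNT}, Maxwell \cite{Max09}, and recently Coudray and Gicquaud \cite{CouGic}). They also exist if $\tau>0$ and a certain limit equation has no non-zero solution (Dahl, Gicquaud and Humbert \cite{DGH}), and in some symmetric situations \cite{CasNgu}. On the other hand, existence can fail: see Maxwell \cite{Max11} and Nguyen \cite{Ngu}.

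For this reason Maxwell \cite{Max14} proposed to replace $\tau$ by a constant, the volumetric momentum, together with a drift. He gave three such formulations and asked whether they, or some variation of them, do better than the classical method. Holst, Maxwell and Mazzeo \cite{HMM} solved the system with volumetric drift near CMC solutions. V\^alcu \cite{Val18,Val20} obtained existence and stability in the presence of a focusing scalar field, under smallness assumptions. We give here a drift formulation which can be solved for all drifts.

Fix a volume gauge, that is, a smooth positive density $\alpha$ on $M$. Given a solution of (\ref{constraints}), let $g$ be the metric conformal to $\hat g$ with $dv_g=\alpha$. By York's decomposition,
\begin{equation}\label{ansatz}
\hat g=u^4g,\qquad \hat K=u^{-2}(U+\Lg W)+\frac\tau3\hat g,\qquad\hat\pi=u^{-6}\pi,
\end{equation}
where $U$ is TT for $g$ and $\Lg W_{ij}=\nabla_iW_j+\nabla_jW_i-\frac23(\dv_gW)g_{ij}$. The tensor $U$ is the conformal momentum. Maxwell's volumetric momentum $\tau^*$ is the mean of $\tau$ for the measure $(dv_{\hat g}/\alpha)\,dv_{\hat g}=u^{12}dv_g$.

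When there are no conformal Killing fields, a drift is a vector field $X$ modulo $\hat g$-divergence-free fields. As discussed in \cite{HMM,Val18}, this equivalence relation depends on the unknown metric. However, the class of $X$ is determined by the density $(\dv_{\hat g}X)\,dv_{\hat g}$, and these densities form a fixed vector space, namely that of densities with zero integral. Moreover, the momentum conjugate to the volume form is a multiple of $\tau$, and it acts on drifts by
$$X\mapsto\int_M\tau\dv_{\hat g}X\,dv_{\hat g}=-\int_M\langle\nabla\tau,X\rangle_{\hat g}\,dv_{\hat g}.$$
The drift momentum is thus represented by the $\hat g$-gradient of $\tau$, and we prescribe its class:
$$(\Delta_{\hat g}\tau)\,dv_{\hat g}=f\,dv_g,\qquad\int_Mf\,dv_g=0.$$
Here $\Delta=-\dv\nabla$. We call $f$ the \textit{drift}. It vanishes exactly for CMC data. With $h=R(g)-|\nabla\psi|_g^2$, the constraint equations become
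\begin{equation}\label{system}
\begin{cases}
8\Delta_gu+hu+\left(\frac23\tau^2-2V(\psi)\right)u^5=\left(|U+\Lg W|^2+\pi^2\right)u^{-7},\\[2pt]
\dv_g(\Lg W)=\frac23u^6\nabla\tau+\pi\nabla\psi,\\[2pt]
-\dv_g(u^2\nabla\tau)=f,\qquad\int_Mu^{12}(\tau-\tau^*)\,dv_g=0.
\end{cases}
\end{equation}
The unknowns are $u>0$, $\tau$ and $W$. The parameters are $(g,U,\tau^*,\psi,\pi)$ and $f$, all smooth. Once $\alpha$ is fixed, \textit{every solution of (\ref{constraints}) arises from exactly one set of parameters}. Conversely, every solution of (\ref{system}) gives a solution of (\ref{constraints}) by (\ref{ansatz}).

We say that $(g,U)$ is \textit{non-degenerate} if almost every $x\in M$ has the following property. Whenever $s\in\R$ and a vector field $X$ near $x$ are such that $sU+\Lg X$ vanishes to infinite order at $x$, then $s=0$ and $X(x)=0$. This condition is generic (Lemma \ref{generic}). We say that $(g,U,\tau^*,\psi,\pi)$ is \textit{admissible} if $g$ has no non-trivial conformal Killing field, if
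\begin{equation}\label{expansion}
(\tau^*)^2>3\max_MV(\psi),
\end{equation}
and if one of the following holds:
\begin{itemize}
\item[(a)] $\pi\neq0$ almost everywhere;
\item[(b)] $V\leq0$ and $(g,U)$ is non-degenerate.
\end{itemize}
None of these conditions involves the drift. Our main result is the following.

\begin{theo}\label{main}
Let $(g,U,\tau^*,\psi,\pi)$ be admissible. Then, for every $f\in\mathcal C^\infty(M)$ with zero integral, the system (\ref{system}) has a smooth solution. The set of all its solutions is compact in $\mathcal C^\infty$ and has Leray--Schauder degree one. For $f$ in a neighbourhood of $0$, the solution is unique.
\end{theo}

\begin{rem}
Condition (\ref{expansion}) cannot be dropped. If $V$ and $\psi$ are constant, $R(g)\leq0$, $\pi\not\equiv0$, $f=0$ and $(\tau^*)^2\leq3V$, then integrating the first equation shows that there is no solution.
\end{rem}

Together with Lemma \ref{generic}, the theorem gives the vacuum case.

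\begin{cor}
Let $M$ be any closed connected three-manifold. For a residual set of metrics $g$, and for each of them a residual set of TT tensors $U$, the following holds. For every $\tau^*\neq0$ and every drift $f$, the vacuum constraint equations have a solution with conformal class $[g]$, conformal momentum $U$, volumetric momentum $\tau^*$ and drift $f$.
\end{cor}

Existence and compactness, two of the main properties of the CMC method, therefore extend to all drifts. Uniqueness does not, and no other choice of drift variable can restore it.

\begin{prop}\label{nogo}
Let $M$ be the three-torus or a closed orientable hyperbolic three-manifold, and let $V$ be a positive constant. There are admissible parameters and a drift for which (\ref{system}) has two solutions that cannot be joined by a path of solutions of (\ref{constraints}). In particular, the solutions with these $(g,U,\tau^*,\psi,\pi)$ do not form a set homeomorphic to a topological vector space.
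\end{prop}

Let us comment on the scope of these results. To our knowledge, no extension of the CMC method was known which reaches all solutions and can be solved however large its non-CMC parameter is. The system (\ref{system}) is a variation on Maxwell's proposals. It differs from the system of \cite{Val18}, whose solvability for large data we do not address. The fully focusing range $(\tau^*)^2<3V(\psi)$ of \cite{Val18} (see also Premoselli \cite{Pre}) is excluded by (\ref{expansion}), although in case (a) the equation is focusing wherever $\tau^2<3V(\psi)$. Vacuum with a positive cosmological constant is not covered.

The difficulty is that $\tau$ solves an equation whose coefficient $u^2$ is not known to be bounded, either from above or from below, and both bounds are critical in dimension three. We obtain both from one potential-theoretic lemma. It is a quantitative relative of the fact, due to Loewner and Nirenberg \cite{LoeNir}, that a curve is not a removable singularity for $\Delta u+u^5=0$ in $\R^3$. The multiplier $u^7$ is used as in \cite{DGH}, and the notion of stability is that of Druet and Hebey \cite{DruHeb}. Degree theory was applied to the classical method by Anderson \cite{And}.

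\medskip
\textbf{Outline of the paper.} Section 2 collects estimates for the equation satisfied by $\tau$. Section 3 contains the a priori estimates for the full system. Theorem \ref{main} and Proposition \ref{nogo} are proved in Section 4. The Annex contains the proofs of the potential-theoretic lemma and of the genericity statement.

\section{The equation for the mean curvature}
In Sections 2 and 3, $(u,\tau,W)$ is a smooth solution of (\ref{system}) whose parameters range in a compact set for the $\mathcal C^\infty$ topology. Positive constants $c,C$ are uniform over that set. We write $B_x(t)$ and $S_x(t)$ for geodesic balls and spheres of $g$, and
$$A=U+\Lg W,\quad w=u^4,\quad\rho=\tau u^6,\quad F=u^6\nabla\tau,\quad e=u^2|\nabla\tau|^2,\quad m=\min_Mu^2.$$
Multiplying the first equation by $u^7$ gives
\begin{equation}\label{weq}
\Delta_g(w^2)+\frac72|\nabla w|^2+hw^2+\frac23\rho^2-2V(\psi)w^3=|A|^2+\pi^2.
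\end{equation}
If $D$ is $M$ or a small geodesic ball, let
$$I(D)=\int_D|f|+\int_{\partial D}u^2|\nabla\tau|.$$
Testing the third equation on $D$ against $\min((\tau-s_1)_+,s_2-s_1)$, we get
\begin{equation}\label{flux}
\int_{D\cap\{s_1<\tau<s_2\}}e\leq(s_2-s_1)I(D)\qquad\text{for all }s_1<s_2.
\end{equation}

\begin{lemma}\label{taubound}
We have $|\tau-\tau^*|\leq C/m$ and $\int_Me\leq C/m$. Along any sequence of solutions with $m\to0$, the function $Z=\max(1,u^{-2},|\tau|)$ tends to infinity in measure.
\end{lemma}
\begin{proof}
We use the following fact. Let $a\geq1$ be continuous and let $\varphi$ be Lipschitz, with $-\dv(a\nabla\varphi)\leq\kappa$ weakly for a constant $\kappa>0$. Then
\begin{equation}\label{stamp}
|\{\varphi\leq s\}|\geq\varepsilon\quad\Longrightarrow\quad\varphi\leq s+C_\varepsilon\kappa.
\end{equation}
Indeed, for $j\geq s$ the function $\xi=(\varphi-j)_+$ vanishes on a set of measure at least $\varepsilon$. Hence $\|\xi\|_6^2\leq C_\varepsilon\|\nabla\xi\|_2^2\leq C_\varepsilon\kappa\|\xi\|_1$. It follows that
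$$(l-j)|\{\varphi>l\}|^{1/6}\leq C_\varepsilon\kappa|\{\varphi>j\}|^{5/6}\qquad\text{for }l>j,$$
and Stampacchia's iteration \cite{Sta} gives (\ref{stamp}).

Apply (\ref{stamp}) to $\pm\tau$, with $a=u^2/m$ and $s$ a median. The oscillation of $\tau$ is then at most $C/m$. Since $\tau$ takes the value $\tau^*$, this gives the first bound, and (\ref{flux}) gives the second.

Next, by the first equation,
$$-\dv(u^2\nabla u^{-2})=-2u^{-1}\Delta_gu-2|\nabla\ln u|^2\leq C(1+u^4+\tau^2u^4).$$
The right-hand side is bounded where $Z=u^{-2}$. So each of the functions $1,u^{-2},\tau,-\tau$ satisfies $-\dv(u^2\nabla\,\cdot\,)\leq C$ near the set where it equals $Z$. A maximum of subsolutions is a subsolution, whence $-\dv(u^2Z\,\nabla\ln Z)\leq C$. As $u^2Z\geq1$ and $\max Z\geq1/m$, we deduce from (\ref{stamp}) that $|\{Z\leq L\}|\geq\varepsilon$ implies $1/m\leq C_\varepsilon L$.
\end{proof}

The next estimate needs no bound on $\tau$. Its proof is a decomposition into level sets in the manner of Boccardo and Gallou\"et \cite{BocGal}.

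\begin{lemma}\label{force}
For every measurable set $E\subset D$,
$$\|F\|_{L^{10/9}(E)}\leq C\,I(D)^{1/2}\,\|\rho\|_{L^2(E)}^{1/2}\,\|w\|_{L^3(E)}^{2/5}\,\|w\|_{L^6(E)}^{1/10}.$$
\end{lemma}
\begin{proof}
If $\rho=0$ almost everywhere on $E$, then so is $F$. Otherwise define $L>0$ by $L^2\int_Ew^3=\int_E\rho^2$. Let $E_0=E\cap\{|\tau|<L\}$ and $E_j=E\cap\{2^{j-1}L\leq|\tau|<2^jL\}$ for $j\geq1$. Since $\rho^2=\tau^2w^3$, we have $\int_{E_j}w^3\leq4^{1-j}\int_Ew^3$. Write $|F|=e^{1/2}w^{5/4}$. By H\"older's inequality and (\ref{flux}),
\begin{align*}
\|F\|_{L^{10/9}(E_j)}&\leq\Big(\int_{E_j}e\Big)^{\frac12}\Big(\int_{E_j}w^3\Big)^{\frac{23}{60}}\Big(\int_Ew^6\Big)^{\frac1{60}}\\
&\leq C\,2^{\frac j2-\frac{23j}{30}}\,(L\,I(D))^{\frac12}\Big(\int_Ew^3\Big)^{\frac{23}{60}}\Big(\int_Ew^6\Big)^{\frac1{60}}.
\end{align*}
Summing over $j$ and substituting the value of $L$ proves the lemma.
\end{proof}

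\section{A priori estimates on solutions of the system}
The aim of this section is the following stability theorem.

\begin{theo}\label{stability}
Let $(g_k,U_k,\tau^*_k,\psi_k,\pi_k)$ converge in $\mathcal C^\infty$ to admissible parameters, and let the drifts $f_k$ converge in $\mathcal C^\infty$. Then any sequence of corresponding solutions of (\ref{system}) has a subsequence which converges in $\mathcal C^\infty$ to a solution of the limit system, with $u>0$.
\end{theo}

We usually omit the index $k$. Our main tool is the lemma below, which is proved in the Annex. Note that $\int v^4$ over a surface is its area in the metric $v^4g$. We set $\mathcal A_x(R)=B_x(3R)\setminus B_x(R/2)$.

\begin{lemma}\label{spheres}
Given $K\geq1$, there exist $R_0,C_0>0$ with the following property. Let $v>0$ be smooth, with $\Delta_gv+Kv+Kv^5\geq0$. Let $x\in M$, $R\leq R_0$ and $0<\lambda\leq1$, and let $\Omega$ be an open set such that
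$$\Big|\Big\{t\in(R,2R):\int_{S_x(t)\cap\Omega}v^4\geq\lambda^4\Big\}\Big|\geq\frac R4.$$
Then $v(x)\geq\lambda/(C_0\sqrt R)$. Moreover, every smooth function $\varphi$, with mean $\bar\varphi$ on $\mathcal A_x(R)$, satisfies
\begin{equation}\label{leak}
\inf_\Omega\varphi\leq\bar\varphi+\frac{C_0}\lambda\Big(\int_{\mathcal A_x(R)}v^2|\nabla\varphi|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\subsection{The upper bound}
We first show that, when $\tau$ is bounded, its energy cannot concentrate, however large $u$ may be.

\begin{lemma}\label{noatom}
Assume that $|\tau|\leq C$ along the sequence. For every $\eta\in(0,1)$ there is $r>0$, independent of $k$, such that $\int_{B_x(r)}e\leq\eta$ for all $x\in M$.
\end{lemma}
\begin{proof}
By (\ref{flux}), $\int_Me\leq C$. By the first equation, Lemma \ref{spheres} applies to $v=u$ with a uniform $K$.

Suppose that $\int_{B_x(r)}e>\eta$. By (\ref{flux}), the function $s\mapsto\int_{B_x(r)\cap\{\tau<s\}}e$ is $C$-Lipschitz. Hence there are $s_1,s_2$ with $s_2-s_1\geq c\eta$ such that the sets $\Omega_-=\{\tau<s_1\}$ and $\Omega_+=\{\tau>s_2\}$ satisfy $\int_{B_x(r)\cap\Omega_\pm}e\geq\eta/3$. For $t>r$, test the third equation on $B_x(t)$ against $(\tau-s_2)_+$ and $(s_1-\tau)_+$. We obtain
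\begin{align*}
\frac\eta3&\leq Ct^3+C\int_{S_x(t)\cap\Omega_\pm}u^2|\nabla\tau|\\
&\leq Ct^3+C\Big(t\int_{S_x(t)}e\Big)^{1/2}\Big(\int_{S_x(t)\cap\Omega_\pm}u^4\Big)^{1/4}.
\end{align*}
Fix $R_\eta\leq R_0$ such that $Ct^3\leq\eta/6$ for $t\leq2R_\eta$, and let $r\leq R\leq R_\eta$. Since $\int_Me\leq C$, we have $t\int_{S_x(t)}e\leq C$ for at least half of the radii $t\in(R,2R)$. For these radii, $\int_{S_x(t)\cap\Omega_\pm}u^4\geq(c\eta)^4$. We apply (\ref{leak}) to $(\Omega_+,\tau)$ and to $(\Omega_-,-\tau)$, and add the results:
$$c\eta\leq s_2-s_1\leq\frac C\eta\Big(\int_{\mathcal A_x(R)}e\Big)^{1/2}.$$
Thus each of the disjoint annuli $\mathcal A_x(6^jr)$, with $j\geq0$ and $6^jr\leq R_\eta$, carries energy at least $c\eta^4$. There are at most $C\eta^{-4}$ of them, which bounds $r$ from below in terms of $\eta$.
\end{proof}

\begin{prop}\label{upper}
If $|\tau|\leq C$ along the sequence, then $u$ is uniformly bounded from above.
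\end{prop}
\begin{proof}
Let $\mathcal E=1+\|W\|_{H^1}$. The definition of $\tau^*$ gives $\int_M\rho^2\geq(\tau^*)^2\int_Mw^3$. Integrating (\ref{weq}) and using (\ref{expansion}), we get
\begin{equation}\label{energy}
\int_M\left(|\nabla w|^2+w^3\right)\leq C\mathcal E^2.
\end{equation}
The limit metric has no conformal Killing field. So, for large $k$, Korn's inequality and the second equation give
\begin{equation}\label{korn}
\|W\|_{H^1}^2\leq C\int_M|\Lg W|^2\leq C\int_M(|F|+1)|W|.
\end{equation}
Take $\eta$ and $r$ as in Lemma \ref{noatom}. Cover $M$ by balls $B_i$ of radius $r$, with multiplicity bounded independently of $r$, and let $a_i$ be the mean of $|W|$ on $B_i$. The H\"older and Sobolev--Poincar\'e inequalities give
$$\int_{B_i}|F|\,\big||W|-a_i\big|\leq C\eta^{1/2}\|u^5\|_{L^3(B_i)}\|\nabla W\|_{L^2(B_i)},$$
$$\|u^5\|^2_{L^3(B_i)}\leq\Big(\int_{B_i}w^3\Big)^{1/2}\|w\|_{L^6(B_i)}\leq C\int_{B_i}\left(w^3+|\nabla w|^2+r^{-2}w^2\right).$$
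We also have $a_i\leq C_r\mathcal E$. By (\ref{energy}), $\|w\|_2\leq C\mathcal E^{2/3}$ and $\|F\|_1\leq C\|u^5\|_2\leq C\mathcal E^{5/6}$. Summing over $i$ in (\ref{korn}), we obtain
$$\mathcal E^2\leq C\eta^{1/2}\mathcal E^2+C_r\mathcal E^{11/6},$$
with $C$ independent of $\eta$. Choosing $\eta$ small shows that $\mathcal E$ is bounded.

It remains to bootstrap. We use $|F|=e^{1/2}w^{5/4}$ with $e$ bounded in $L^1$, elliptic estimates for the second equation, and the inequality $(\Delta_g+1)w^2\leq|A|^2+C(1+w^3)$. Starting from the bound for $w$ in $L^6$, we get successively bounds for $F$ in $L^{24/17}$, $A$ in $L^{8/3}$, $w^2$ in $L^{12}$, $F$ in $L^{96/53}$, $A$ in $L^{32/7}$ and $w$ in $L^\infty$.
\end{proof}

\subsection{The lower bound}
\begin{prop}\label{lower}
Under the assumptions of Theorem \ref{stability}, $m$ is bounded away from zero.
\end{prop}
\begin{proof}
Suppose that, along a subsequence, $1\geq m\to0$. Let $x_k$ be a minimum point of $u$, with $x_k\to x_\infty$. The function $v=u/\sqrt m$ satisfies $v\geq v(x_k)=1$. Since $m|\tau|\leq C$ by Lemma \ref{taubound}, the first equation gives
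\begin{equation}\label{veq}
8\Delta_gv+Cv+Cv^5\geq m^{-4}\left(|A|^2+\pi^2\right)v^{-7}.
\end{equation}

\textbf{Step 1:} \textit{There is $R_1>0$ such that, for all $R\leq R_1$ and all $k$, at least half of the radii $t\in(R,2R)$ satisfy}
\begin{equation}\label{good}
\int_{S_{x_k}(t)}v^4\leq CR^2\qquad\text{and}\qquad I(B_{x_k}(t))\leq C\sqrt R.
\end{equation}
Apply Lemma \ref{spheres} with $\Omega=M$ and $\lambda=2C_0\sqrt R$. Its conclusion $v(x_k)\geq2$ is false, so the first bound holds for three quarters of the radii. By Lemma \ref{taubound}, $m\int_{S_{x_k}(t)}e\leq C/R$ also holds for three quarters of them. When both hold,
$$\int_{S_{x_k}(t)}u^2|\nabla\tau|\leq\Big(\int_{S_{x_k}(t)}v^2\Big)^{1/2}\Big(m\int_{S_{x_k}(t)}e\Big)^{1/2}\leq C\sqrt R.$$

\textbf{Step 2:} \textit{For each $R\leq R_1$ there are sets $E_k\subset B_{x_k}(2R)$ with $|E_k|\geq cR^3$ and $\int_{E_k}(|A|^2+\pi^2)\to0$.}

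By Step 1, the sets $E_k=B_{x_k}(2R)\cap\{v\leq L/2\}$ have measure at least $cR^3$ if the constant $L$ is large enough. For any smooth $\chi\geq0$, integration by parts gives
\begin{equation}\label{test}
\int_M\chi(L-v)_+\Delta_gv\leq-\frac12\int_M(L-v)_+^2\Delta_g\chi.
\end{equation}
With $\chi=1$, this and (\ref{veq}) yield $\int_{E_k}(|A|^2+\pi^2)\leq Cm^4$.

In case (a), Step 2 is already a contradiction. From now on we are in case (b). Since $V\leq0$, equation (\ref{weq}) gives
\begin{equation}\label{wsub}
\Delta_g(w^2)+\frac72|\nabla w|^2+\frac23\rho^2\leq|A|^2+Cw^2+C.
\end{equation}
We want to pass to the limit in the second equation near $x_\infty$, although we have no upper bound for $u$. For each $k$ and each $R\leq R_1$, choose $t$ satisfying (\ref{good}). Set $D=B_{x_k}(t)$ and $\delta(x)=t-d_g(x_k,x)$, and define
$$\M=\sup_{x\in D,\ 0<r\leq\delta(x)/2}\ \frac{\delta(x)^{7/2}}{r^{1/2}}\int_{B_x(r)}\Big(|A|^2+\frac{|W|^2+w^2}{\delta(x)^2}\Big),$$
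$$N=\Big(1+\int_{B_{x_k}(R/2)}|W|^2\Big)^{1/2}.$$

\textbf{Step 3:} \textit{There exist $R\leq R_1$ and $C$ such that $\M\leq CN^2$ for all $k$.}

Otherwise there is a sequence of pairs $(k,R)$ along which $R\to0$ and $\M/N^2\to\infty$. Choose $(x,r)$ realizing at least half of the supremum. Let $d=\delta(x)$ and $\beta=\M^{1/2}d^{-3}\to\infty$. We work with the metric $d^{-2}g$ in normal coordinates at $x$, where it converges to the Euclidean metric. We rescale components in orthonormal frames as follows:
$$(\check A,\check\rho)=\frac{(A,\rho)}\beta,\qquad(\check W,\check w)=\frac{(W,w)}{\beta d},\qquad\check F=\frac d\beta F,\qquad\check\delta=\frac\delta d.$$
Up to a subsequence, $D$ converges to a ball or a half-space $D_\infty\subset\R^3$ whose boundary is at distance $1$ from the origin. The definition of $\M$ reads
\begin{equation}\label{morrey}
\int_{B_y(s)}\Big(|\check A|^2+\frac{|\check W|^2+\check w^2}{\check\delta(y)^2}\Big)\leq\frac{s^{1/2}}{\check\delta(y)^{7/2}}\qquad\text{for }s\leq\frac{\check\delta(y)}2,
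\end{equation}
and the choice of $(x,r)$ gives
\begin{equation}\label{nontrivial}
\sup_{s\leq1/2}s^{-1/2}\int_{B_0(s)}\left(|\check A|^2+|\check W|^2+\check w^2\right)\geq\frac12.
\end{equation}

\textit{Compactness of $\check W$.} In this paragraph, the balls $B(s)$ lie in a fixed compact subset of $D_\infty$, on which the constants may depend. After rescaling, the right-hand side of (\ref{wsub}) is at most $\mu=|\check A|^2+\check w^2+1$, and $\int_{B(s)}\mu\leq Cs^{1/2}$ by (\ref{morrey}). Locally, $\check w^2$ minus the Green potential of $\mu$ is subharmonic and bounded in $L^1$. Hence
$$\check w^2(y)\leq C+C\int|y-z|^{-1}\mu(z)\,dz,$$
where the integral is over a slightly larger compact set. Summing over dyadic annuli gives $\int_{B(s)}\check w^2\leq Cs^{5/2}$. Now multiply (\ref{wsub}) by a cutoff function and use the Sobolev and H\"older inequalities. On $B(s)$ we find
$$\|\check\rho\|_2+\|\nabla\check w\|_2+\|\check w\|_6\leq Cs^{1/4},\qquad\|\check w\|_3\leq Cs^{3/4}.$$
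The inequality of Lemma \ref{force} is invariant under our rescaling, and $I(D)\leq C\sqrt R\to0$. Therefore
\begin{equation}\label{smallF}
\sup_{B(s)}s^{-1/2}\int_{B(s)}|\check F|^{10/9}\to0.
\end{equation}
We now use the following case of Adams' inequality (\cite{Ada}, Theorem 3.1): if $\int_{B(s)}|\Phi|^{10/9}\leq s^{1/2}$ for all balls of $\R^3$, then $\int_{B(s)}(|y|^{-2}*|\Phi|)^2\leq Cs^{1/2}$ for all balls.

Let $D'\Subset D_\infty$ be open. Write $\check W=W'+W''$, where $W''$ solves $\dv\mathcal LW''=\frac23\check F1_{D'}$ on the whole rescaled manifold. The Green matrix of $\dv\mathcal L$ and its gradient are $O(\mathrm{dist}^{-1})$ and $O(\mathrm{dist}^{-2})$ respectively, and these bounds are scale invariant. By (\ref{smallF}) and Adams' inequality,
\begin{equation}\label{smallW}
\sup_{B(s)\subset D'}s^{-1/2}\int_{B(s)}\left(|W''|^2+|\nabla W''|^2\right)\to0.
\end{equation}
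The field $W'$ is bounded in $L^2(D')$, and $\dv\mathcal LW'\to0$ uniformly on $D'$. So a subsequence of $W'$ converges in $\mathcal C^1_{loc}(D')$. By a diagonal argument, $\check W\to W_\infty$ in $H^1_{loc}(D_\infty)$. Since $U/\beta\to0$ uniformly, $\check A\to\mathcal LW_\infty$ in $L^2_{loc}$.

\textit{The limits of $\check w$ and $\check A$ vanish.} Let $\check v=d^{1/2}v$. On every fixed ball of $\R^3$, (\ref{veq}) gives
$$8\Delta\check v+C\check v+C\check v^5\geq\M|\check A|^2\check v^{-7}.$$
The rescaled sphere $\partial D$ meets $B_0(2)$ in a set of area at least $c$, and $\int_{\partial D}\check v^4\leq CR^2$ by (\ref{good}). Hence $\inf_{B_0(2)}\check v\to0$. The function $\min(\check v,1)$ is a supersolution of $\Delta+C$. By the weak Harnack inequality (\cite{GilTru}, Theorem 8.18), $\check v\to0$ locally in measure. The same is then true of $\check w=m^2\M^{-1/2}\check v^4$. Using (\ref{test}) for $\check v$, with $L=1$ and a cutoff $\chi$, we also get
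$$\int_{\{\check v\leq1/2\}}\chi|\check A|^2\leq\frac{C_\chi}{\M}\to0.$$
So $\check A\to0$ locally in measure, and $\mathcal LW_\infty=0$.

\textit{Conclusion of Step 3.} The field $W_\infty$ is a Euclidean conformal Killing field, hence a polynomial. If $D_\infty$ is a half-space, (\ref{morrey}) shows that its $L^2$ norm on $B_y(\check\delta(y)/2)$ tends to zero as $\check\delta(y)\to\infty$. If $D_\infty$ is a ball, then $W_\infty$ vanishes on a concentric ball, because the integral of $|\check W|^2$ over the image of $B_{x_k}(R/2)$ is at most $d\,N^2/\M\to0$. In both cases $W_\infty=0$.

Thus $W'\to0$ in $\mathcal C^1(\overline{B_0(1/2)})$, and by (\ref{smallW}) the contributions of $\check A$ and $\check W$ to (\ref{nontrivial}) tend to zero. The contribution of $\check w$ is at most $C\|\check w\|^2_{L^3(B_0(1/2))}$. It also tends to zero, since $\check w$ is bounded in $L^6$ and tends to zero in measure. This contradicts (\ref{nontrivial}).

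\textbf{Step 4:} \textit{Passage to the limit.} Fix $R$ as in Step 3, and let $B=B_{x_\infty}(3R/4)$. By Step 3, $A/N$, $W/N$ and $w/N$ are bounded in $L^2(B_{x_\infty}(7R/8))$ for large $k$. By (\ref{wsub}), $w/N$ is bounded in $L^6(B)$ and $\rho/N$ is bounded in $L^2(B)$.

At a point where $Z>L\geq1$, either $w\leq L^{-2}$ or $(w/N)^{3/2}\leq|\rho|/(NL)$. By Lemma \ref{taubound}, $w/N$ therefore tends to zero in measure on $B$, and hence in $L^3(B)$. Lemma \ref{force} now shows that $F/N\to0$ in $L^{10/9}(B)$.

Up to a subsequence, $1/N\to s\in[0,1]$. By interior elliptic estimates, we may also assume that $W/N\to X$ in $W^{2,10/9}_{loc}(B)$, and so in $L^2_{loc}(B)$. In terms of the limit parameters,
\begin{equation}\label{limit}
\dv_g(\Lg X)=s\pi\nabla\psi\ \text{ in }B,\qquad s^2+\int_{B_{x_\infty}(R/2)}|X|^2=1.
\end{equation}
In particular $X$ is smooth, and $A/N\to sU+\Lg X$ in $L^1_{loc}(B)$. By Step 2, applied with $R/8$, the tensor $sU+\Lg X$ vanishes on a set of positive measure. It vanishes to infinite order at the density points of that set. Non-degeneracy implies that $s=0$ and that $X$ vanishes on a set of positive measure. Thus $X$ vanishes to infinite order at some point.

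The equation $\dv_g(\Lg X)=0$ and its divergence read
$$\nabla^*\nabla X=\tfrac13\nabla\dv X+\mathrm{Ric}(X),\qquad\Delta_g\dv X=\tfrac32\dv(\mathrm{Ric}(X)).$$
So $Y=(X,\dv X)$ satisfies $|\nabla^*\nabla Y|\leq C(|Y|+|\nabla Y|)$. By Aronszajn's theorem \cite{Aro}, a solution of such an inequality on a connected open set is zero if it vanishes to infinite order at one point. Hence $X=0$ in $B$, which contradicts (\ref{limit}).
\end{proof}

\subsection{Proof of the stability theorem}
\begin{proof}[Proof of Theorem \ref{stability}]
Proposition \ref{lower} gives $u\geq c$. Lemma \ref{taubound} then gives $|\tau|\leq C$ and $\int_Me\leq C$, and Proposition \ref{upper} gives $u\leq C$. It follows that $F$ is bounded in $L^2$, $A$ in $L^6$, and $u$ in $W^{2,3}\subset\mathcal C^{0,1/2}$. Schauder estimates now bound $\tau$ in $\mathcal C^{1,1/2}$, and then $W$ and $u$ in $\mathcal C^{2,1/2}$. By induction all derivatives are bounded, and the theorem follows from the Arzel\`a--Ascoli theorem.
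\end{proof}

\section{Existence of solutions to the system}
\subsection{The proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $t\in[0,1]$ and let $u\in\mathcal C^{0,1/2}(M)$ be positive. The last line of (\ref{system}), with drift $tf$, has a unique solution $\tau\in\mathcal C^{1,1/2}$. The second equation then has a unique solution $W\in\mathcal C^{2,1/2}$. Define
$$\Phi_t(u)=(8\Delta_g+1)^{-1}\Big[(1-h)u-\big(\tfrac23\tau^2-2V(\psi)\big)u^5+(|A|^2+\pi^2)u^{-7}\Big].$$
This map is $\mathcal C^1$ in $u$ and in the drift. It is compact on $[0,1]\times\overline{\mathcal O}$, where
$$\mathcal O=\{u:\ \|u\|_{\mathcal C^{0,1/2}}<L,\ \min u>1/L\}.$$
Its positive fixed points are smooth, and they are exactly the solutions of (\ref{system}) with drift $tf$. By Theorem \ref{stability}, they form a compact set in $[0,1]\times\mathcal C^\infty$, and they all lie in $\mathcal O$ if $L$ is large. So the degree $\deg(\mathrm{Id}-\Phi_t,\mathcal O,0)$ does not depend on $t$.

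For $t=0$, we have $\tau=\tau^*$, and $W$ does not depend on $u$. The equation becomes
\begin{equation}\label{cmc}
8\Delta_gu+hu+bu^5=au^{-7}.
\end{equation}
Here $b>0$ by (\ref{expansion}), and $a=|A|^2+\pi^2\not\equiv0$ by (a) or (b). This case is classical \cite{Ise,CIP}, and we recall the argument. Large constants are supersolutions. If $(8\Delta_g+\|h\|_\infty+1)\varphi=a$, then $\varphi>0$ and small multiples of $\varphi$ are subsolutions. So a solution $u_0$ exists. It is unique by the maximum principle applied to the quotient of two solutions, since $au^{-8}-bu^4$ is strictly decreasing in $u$.

The linearization of (\ref{cmc}) at $u_0$ is $P=8\Delta_g+h+5bu_0^4+7au_0^{-8}$. It satisfies $Pu_0=4bu_0^5+8au_0^{-7}>0$, so it is positive definite. Therefore the segment joining $\mathrm{Id}-D\Phi_0(u_0)=(8\Delta_g+1)^{-1}P$ to the identity consists of invertible operators. The degree is thus $1$, and $\Phi_1$ has a fixed point.

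Finally, by Theorem \ref{stability}, all solutions are close to $u_0$ when $f$ is close to $0$. The implicit function theorem then gives uniqueness.
\end{proof}

By the Leray--Schauder continuation principle, we also obtain a connected set of pairs $(t,u)$ with $\Phi_t(u)=u$ which joins the CMC solution at $t=0$ to a solution at $t=1$. By compactness, this set is connected in $\mathcal C^\infty$ as well.

\subsection{The question of uniqueness}
We use a theorem of Gl\"ockle \cite{Glo}. Let $\mathcal I$ be the $\mathcal C^\infty$-open set of pairs $(\hat g,\hat K)$ which satisfy the strict dominant energy condition
$$R(\hat g)+(\tr\hat K)^2-|\hat K|^2>2|\dv\hat K-d\tr\hat K|.$$
Let $\mathcal I^\pm$ be the path components which contain the pairs $(\hat g,\pm s\hat g)$ for large $s$. The theorem states that $\mathcal I^+\neq\mathcal I^-$ if $M$ is spin and enlargeable. The manifolds in Proposition \ref{nogo} are of this kind.

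\begin{proof}[Proof of Proposition \ref{nogo}]
As $V>0$, all solutions of (\ref{constraints}) lie in $\mathcal I$. A CMC solution with $\pm\tau>0$ lies in $\mathcal I^\pm$. To see this, add $\pm s\hat g$ to $\hat K$ with $s$ increasing to a large value, and then shrink the original $\hat K$ to zero.

By Lemma \ref{generic}, there is a conformal class without local conformal Killing fields. In this class, take the CMC solution with $U=0$, $\psi=0$, $\pi=1$ and some $\tau>\sqrt{3V}$. In its spacetime development, consider the graph of a function $\varphi$ over the initial slice, in Gaussian coordinates. We take $\varphi$ supported near a point $p$ and small in $\mathcal C^1$. Its Hessian at $p$ can be prescribed freely, so we can arrange that the graph has mean curvature less than $-\sqrt{3V}$ at $p$.

The data induced on the graph solve (\ref{constraints}). They lie in $\mathcal I^+$, as the graphs of $s\varphi$ for $0\leq s\leq1$ show, and $\hat\pi$ vanishes nowhere. The metric has no conformal Killing field, because such a field would vanish on the open set where the metric is unchanged. Now choose $\alpha$ so that the measure $(dv_{\hat g}/\alpha)\,dv_{\hat g}$ is concentrated near $p$. Then $\tau^*<-\sqrt{3V}$, and the parameters of these data are admissible.

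For these parameters, the connected set found above starts at a CMC solution with $\tau=\tau^*<0$. Since $\mathcal I$ is open, the whole set lies in $\mathcal I^-$. It contains a solution with the same parameters and the same drift as the graph. The proposition follows from $\mathcal I^+\neq\mathcal I^-$.
\end{proof}

\section{Annex}
\begin{proof}[Proof of Lemma \ref{spheres}]
Replace $g$ by $R^{-2}g$ and $v$ by $\lambda^{-1}R^{1/2}v$. Since $R,\lambda\leq1$, the differential inequality is preserved. We may thus assume that $R=\lambda=1$ and that the metric is close to the Euclidean one on $B_x(4)$. Let $G$ be the Dirichlet Green operator of $\Delta+K$ on $B_x(4)$. Its kernel is positive, at most $C|y-z|^{-1}$, and at least $c$ on $B_x(3)\times B_x(2)$.

Let $T\subset(1,2)$ be the set of radii in the hypothesis. On $S_x(t)$, for $t\in T$, define $q_0=v^41_\Omega/\int_{S_x(t)\cap\Omega}v^4$, and let $q_0=0$ elsewhere. Then
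$$0\leq q_0\leq v^4,\qquad\frac14\leq\int q_0\leq1,\qquad\int_{B_y(s)}q_0\leq2s\ \text{ for all }y,s.$$
The last bound gives $\int|y-z|^{-6/7}q_0(z)\,dz\leq C$. Let $Q=Gq_0$. By H\"older's inequality,
$$Q(y)^8\leq C\Big(\int|y-z|^{-6/7}q_0(z)\,dz\Big)^7\int|y-z|^{-2}q_0(z)\,dz.$$
Hence $\|Q\|_8\leq C$. Since $8/5>3/2$, it follows that $G(Q^5)\leq C$.

For $\varepsilon>0$, let $q=q_01_{\{v\geq\varepsilon Q\}}$ and $H=Gq\leq Q$. We have
$$\int(q_0-q)\leq\int_{\{v<\varepsilon Q\}}v^4\leq C\varepsilon^4.$$
For small $\varepsilon$ we thus have $\int q\geq1/8$, and $H\geq c$ on $B_x(3)$ with $c$ independent of $\varepsilon$. Consider
$$\zeta=\varepsilon H-K\varepsilon^5G(Q^5)\leq\varepsilon Q.$$
On the set $\{\zeta>v\}$ we have $v<\varepsilon Q$, hence $q=0$ and
$$(\Delta+K)(\zeta-v)\leq-K\varepsilon^5Q^5+Kv^5\leq0.$$
Since $\zeta=0$ on $S_x(4)$, the maximum principle gives $\zeta\leq v$. Fixing $\varepsilon$ small, we conclude that
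\begin{equation}\label{vH}
v\geq\frac\varepsilon2H\geq c\qquad\text{on }B_x(3).
\end{equation}
This proves the first assertion.

Let $\chi$ be a cutoff function supported in $\mathcal A=\mathcal A_x(1)$ and equal to $1$ on $B_x(2)\setminus B_x(1)$. Testing $(\Delta+K)H=q\geq0$ against $\chi^2/H$ gives $\|\chi\nabla\ln H\|_2\leq C$. Testing the same equation against $\chi^2(\varphi-\bar\varphi)$ then gives
$$\int q\,(\varphi-\bar\varphi)\leq C\|H\nabla\varphi\|_{L^2(\mathcal A)}+C\|H(\varphi-\bar\varphi)\|_{L^2(\mathcal A)}.$$
The last norm is at most $\|H\|_3\|\varphi-\bar\varphi\|_{L^6(\mathcal A)}\leq C\|\nabla\varphi\|_{L^2(\mathcal A)}$. By (\ref{vH}), the whole right-hand side is at most $C\|v\nabla\varphi\|_{L^2(\mathcal A)}$. Since $q$ vanishes outside $\Omega$ and $\int q\geq1/8$, this proves (\ref{leak}).
\end{proof}

\begin{lemma}\label{generic}
For a $\mathcal C^\infty$-residual set of metrics $g$, the pair $(g,U)$ is non-degenerate for a residual set of TT tensors $U$. Such metrics have no non-trivial conformal Killing field, even locally.
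\end{lemma}
\begin{proof}
We use the following elementary form of Thom's transversality theorem. Suppose that a subset $\Sigma$ of a bundle of $j$-jets is contained in the smooth image of a manifold whose dimension is smaller than that of the fibre. Then the sections whose $j$-jets avoid $\Sigma$ contain a dense $G_\delta$.

Suppose that $X(x)\neq0$ and that $\Lg X$ vanishes to infinite order at $x$. In coordinates where $X=\partial_1$, we have $\Lg X=(\det g)^{1/3}\partial_1\big((\det g)^{-1/3}g\big)$. So the $j$-jet of $g$ at $x$ is that of a metric $\phi(y)\gamma(y_2,y_3)$, with $\phi$ a positive function. Counting the point $x$ and the jets of the coordinates, of $\phi$ and of $\gamma$, such jets depend on at most
$$3+3\binom{j+4}3+\binom{j+3}3+6\binom{j+2}2=\frac23j^3+O(j^2)$$
parameters. The fibre has dimension $6\binom{j+3}3=j^3+O(j^2)$. Taking $j$ large, we see that for a residual set of metrics there is no such pair $(x,X)$.

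Fix such a metric. The $4$-jets of tensors of the form $\Lg X$ depend on at most $3+3\binom83=171$ parameters. The $4$-jets of trace-free symmetric tensors at a point form a space of dimension $5\binom73=175$. Let $\mathcal G$ be the set of trace-free tensors whose $4$-jet is nowhere that of some $\Lg X$. It is a dense $G_\delta$, and it is invariant under the addition of tensors $\Lg X$. Its intersection with the space of TT tensors is therefore its image under York's projection, which is continuous and onto. This intersection is a dense $G_\delta$ in the space of TT tensors.

Let $U$ belong to it, and suppose that $sU+\Lg X$ vanishes to infinite order at $x$. Then $s=0$ by the choice of $U$, and so $X(x)=0$ by the choice of $g$.
\end{proof}

\end{document}
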